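# Bursts, Timeouts and the Time to Coordinate without a Global Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that messages arrive within time $d$, process speeds vary by a factor of $C$, and up to $f$ processes may crash. In 1991, Attiya, Dwork, Lynch and Stockmeyer placed the time needed for agreement between $(f-1)d+Cd$ and about $2fd+Cd$. We close this gap by improving both bounds. For $f\ge2$ and $C\ge2$ the optimal time is $(f+C)d$, up to a factor that tends to 1 as steps become short compared with $d$. We also show that if faulty processes can send their messages late, then about $fCd$ time is necessary, however many processes are correct. Hence Byzantine agreement in this model takes time $\Theta(fCd)$.

## 1 Introduction

### 1.1 Causal Analysis without a Global Clock

In an asynchronous system, a process learns about remote events only through message chains [14, 7]. Time bounds add a second source of information, because a message that fails to arrive also says something [15]. Ben-Zvi's thesis [5] builds a theory of causality on these *null messages*. It identifies the communication patterns that are needed for coordinated responses to a spontaneous event, and also those that allow one process to know that another is ignorant of the event.

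That theory assumes a global clock and reliable processes, and the thesis ends by asking what happens without them. We drop both assumptions and determine how long coordination then takes.

The two kinds of message now have different prices. A real message costs at most $d$ time. To receive a null message, a process must count enough steps to be sure that $d$ time has passed even if it is running at top speed. If it is in fact slow, this *timeout* lasts about $Cd$. The synchronous agreement protocol uses $f+1$ rounds, and each of them may end with a null message. The question is how many of these expensive links have to occur one after another, and what it costs to replace the rest by real messages.

### 1.2 Timeouts, Failures, Coordination

Attiya, Dwork, Lynch and Stockmeyer [4] studied this question in the *semi-synchronous* model. Consecutive steps of a process are between $c_1$ and $c_2$ apart, $C=c_2/c_1$, and $c_2$ is thought of as much smaller than $d$. For crash failures they proved a lower bound of $(f-1)d+Cd$ and gave a protocol that runs in about $2fd+Cd$. They left open the gap between these bounds and the cost of more severe failures. We address both. Throughout, $n$ is the number of processes and $\varepsilon=\sqrt{c_2/d}$.

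**Theorem 1 (Crash Theorem).** *Suppose that at most $f<n$ processes crash.*

1. *There is an agreement protocol that decides by time $(1+28\varepsilon)(\varphi+C)d$ in every run with $\varphi\le f$ crashes.*
2. *If $f\ge2$ and $C\ge2$, then every agreement protocol has running time at least $(1-2\varepsilon^2)(f+C)d$.*

Each crash therefore costs one real message, and the whole run pays for one timeout. The picture changes once a faulty process is able to speak after a long silence.

**Theorem 2 (Lateness Theorem).** *Suppose that all processes follow the protocol, but the messages of up to $f<n$ of them may take longer than $d$. Then every agreement protocol has running time at least $f(Cd-2c_2)$.*

A Byzantine process can imitate lateness, so Theorem 2 applies to Byzantine agreement, with or without signatures. For $n>3f$, Ponzio [21] simulates a synchronous Byzantine protocol at a cost of $2Cd+d$ per round, ignoring terms in $c_2$. Applied to an $(f+1)$-round protocol, this shows that Theorem 2 is tight up to a constant factor.

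### 1.3 Road Map

Section 2 defines the model. Section 3 introduces a communication structure, the *burst*, and a protocol based on it. Section 4 analyzes the protocol and proves part 1 of Theorem 1. Section 5 proves part 2, and Section 6 proves Theorem 2. None of these proofs uses outside results.

### 1.4 Related Work

The causal analysis of Ben-Zvi and Moses [5, 6] was carried to reliable systems without clocks by Dan, Manohar and Moses [8]. Goren and Moses [12] and Nataf, Goren and Moses [20] carried it to crash-prone systems with a global clock. Our rule for concluding that nobody will respond is similar in spirit to the clean cuts that characterize knowledge of ignorance in [5].

The closest work is [4], which is also presented in Chapter 25 of Lynch's book [17]. To our knowledge, neither of its bounds has been improved since. Ponzio [21] obtained time about $4(f+1)d+Cd$ for omission failures with $n>2f$. Set agreement in this model was studied by Herlihy, Rajsbaum and Tuttle [13] and by Michailidis [18]. Attiya, Borran, Hutle, Milosevic and Schiper [2] derived semi-synchronous protocols from a broadcast that is announced before it is made. Like them, we use the fact that a message from a crash-prone process proves that its earlier broadcasts were complete. Our additional idea is to make a partly received broadcast expire.

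Attiya and Djerassi-Shintel [3] proved lower bounds for late timing failures by stretching runs. Their bound for agreement has order $fCd$ when almost all processes may fail. We know of no earlier bound of this order for $n>3f$. Dolev and Lenzen [9] give a more recent Byzantine round simulation with drifting clocks.

Our lower bounds use bivalence [10], in the one-process-at-a-time form of Santoro and Widmayer [22], Moses and Rajsbaum [19], and Aguilera and Toueg [1]. They also use shifting [16]. The plan of spending $f-1$ crashes and then forcing a timeout comes from [4], and Lemmas 5 and 6 are versions of those two steps. The argument that gains a further $d$ is new. At $C=1$, our upper bound agrees with the classical bound of $f+1$ rounds [11].

## 2 The Semi-Synchronous Model

### 2.1 Runs and Contexts

We use the model of [4]. There are $n$ processes, joined by a complete network, and parameters $0<c_1\le c_2\le d$.

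A *run* is an infinite sequence of steps. Each step is labeled by a process and a real time, and the times are nondecreasing. The steps of process $p$ are numbered $0,1,2,\dots$, and its step $j$ is the *node* $(p,j)$. Step 0 takes place at time 0. The *gap* between consecutive steps of a process has length in $[c_1,c_2]$.

In a step, a process reads some of the unread messages that were sent to it earlier in the sequence. It then changes its state and sends at most one message to each other process. Protocols are deterministic, and processes cannot see the time. Messages may be reordered, but they obey the following rule.

> **Delivery rule.** If a message is sent at time $t$ and its receiver takes a step at a time greater than $t+d$, then the message is read in that step or earlier.

We consider two contexts. In each, at most $f<n$ processes are *faulty*. The others are *correct* and take infinitely many steps.

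- In $\gamma^{\mathsf{crash}}$, a faulty process has a last step. An arbitrary subset of the messages of that step is sent.
- In $\gamma^{\mathsf{late}}$, nobody crashes. Messages sent by faulty processes are eventually read, but they are exempt from the delivery rule.

### 2.2 Agreement and Response

**Definition 1 (Agreement).** Each process starts with an input. Every correct process must irrevocably decide, and all correct processes must decide the same value, called the *decision of the run*. If all inputs are $v$, the decision must be $v$. The *running time* of a protocol is the supremum, over its runs, of the time at which the last correct process decides.

The lower bounds use only these requirements, with inputs in $\{0,1\}$. For the upper bound we solve a response problem in the style of [5]. It is a form of terminating reliable broadcast.

**Definition 2 (Terminating Response).** In one of its steps, a source $s$ may be *triggered* by an external input that carries a value. A process may issue one *verdict*, which is either $\mathsf{respond}(v)$ or $\mathsf{cancel}$. We require the following.

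1. All verdicts in a run are equal, including those of faulty processes.
2. The verdict is $\mathsf{respond}(v)$ only if $s$ is triggered with $v$, and it is $\mathsf{cancel}$ only if $s$ is faulty.
3. If $s$ is triggered or crashes, then every correct process issues a verdict.

## 3 Bursts

**Example 1.** Charlie may issue a payment order. Alice, Bob and Susan must all carry it out or all cancel it. Anyone who receives the order forwards it.

Charlie crashes, and after about $Cd$ time Alice's timeout on him expires. She cannot cancel yet, since Charlie may have reached Bob alone. She needs to hear that Bob's own timeout expired without an order. But Bob crashes just before saying so. For all Alice knows, he received the order at the last moment and forwarded it to Susan alone. A second timeout begins, and every further crash can add another.

Suppose instead that the order is sent in two consecutive steps, and counts only if both copies arrive. If Alice receives no copy, she knows that Bob cannot receive two, and one timeout suffices. If she receives exactly one copy, however, she is in the same position as before. Any fixed threshold has this weakness: Bob can remain one message short of it for a whole timeout. $\square$

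We remove the weakness by making Bob forget. He reacts only to three copies that arrive close together on his own clock, and he resets his count frequently. A sender makes up for this by sending so many copies that three of them must arrive close together. If the sender crashes, then soon afterwards Bob has either reacted or is again *three* copies short. Alice's single timeout on the sender shows her that three more copies cannot exist.

Fix an integer $h\ge1$, and put

$$m=2h+3,\qquad L=d+mc_2,\qquad w=\Big\lceil \frac{L}{hc_1}\Big\rceil,\qquad \Delta=d+c_2,\qquad N=\Big\lfloor\frac{\Delta}{c_1}\Big\rfloor+1 .$$

**Definition 3 (Burst).** A *burst* consists of $m$ consecutive steps of a process, in each of which it sends a *pulse* to every other process. The *windows* of a process are its blocks of steps $\{0,\dots,w-1\}$, $\{w,\dots,2w-1\}$, and so on.

In our protocol every process sends a numbered message to every other process in every step, also after issuing its verdict. A message is *handled* as soon as it and all earlier messages on the same channel have been read. Process $i$ maintains:

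- $g_i(p)$, the number of pulses from $p$ that it has handled;
- $b_i(p)$, the number of these that it handled before its current window;
- $S_i$, the set of processes that it has timed out.

Process $i$ adds $p\ne i$ to $S_i$ when $N$ steps have passed since it last handled a message from $p$, or since step 0 if it has handled none.

**Protocol $B_h$.** Every process is initially *idle*. In each step, process $i$ updates the above data and then applies these rules in order.

1. If $i$ is idle, it becomes permanently *active* when it is the source and is triggered, or when it has handled three pulses from one sender in its current window. It adopts the value carried by the trigger or the pulses.
2. If $i$ became active exactly $m$ steps ago, it issues $\mathsf{respond}(v)$ with its adopted value $v$.
3. If $i$ is idle and has issued no verdict, it issues $\mathsf{cancel}$ provided that $s\in S_i$ and, for every $q\notin S_i\cup\{i\}$, the last message handled from $q$ is a report satisfying
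$$b_q(p)\ge g_i(p)-1\quad\text{for all }p\in S_i. \tag{1}$$
4. If $i$ is idle, it sends everyone a *report* containing $b_i$. In its first $m$ active steps it sends everyone a pulse carrying its value. After that it sends empty messages.

**Theorem 3 (Burst Theorem).** *Protocol $B_h$ solves Terminating Response in $\gamma^{\mathsf{crash}}$. Suppose that $\varphi$ processes crash in a run, and that by time $t_0$ the source has been triggered or has taken its last step. Then every correct process issues its verdict by time*

$$t_0+(\varphi+C)d+\frac{Cd}{h}+\big(5h(\varphi+2)+7C\big)c_2 .$$

## 4 Sufficiency of Bursts for Agreement

We begin with the basic properties of timeouts.

**Lemma 1.** *The following hold in every run of $B_h$.*

*(a) A message sent at time $t$ is handled if its receiver takes a step after time $t+d$. If it is handled at all, it is handled by time $t+\Delta$.*

*(b) If $p\in S_i$, then $p$ is faulty and $i$ has already handled every message that $p$ ever sends to $i$.*

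*(c) If $i$ is correct and $p$ takes its last step at time $t$, then $p\in S_i$ by time $t+(C+1)\Delta+c_2$.*

*(d) The total numbers of pulses that $p$ sends to any two other processes differ by at most one.*

**Proof.** (a) All earlier messages on the channel were sent before time $t$. So the message is handled no later than the receiver's first step after $t+d$. If that step exists, it occurs by $t+\Delta$.

(b) Let $u$ be the time of the step from which $i$ counted $N$ steps. If $p$ sends $i$ any further message, the first such message is sent by time $u+c_2$. The timeout occurs no earlier than $u+Nc_1>u+c_2+d$, so that message would have been handled. Hence there is no further message, and $p$ crashes.

(c) The last count starts by time $t+\Delta$, and it lasts at most $Nc_2\le C\Delta+c_2$.

(d) Only the last step of $p$ can be incomplete. $\blacksquare$

The next lemma shows that forgetting does not cause a complete burst to be missed.

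**Lemma 2.** *Suppose that $p$ becomes active at time $t$. Every pulse of $p$ that is handled is handled in the interval $[t,t+L]$. A process that has handled all $m$ pulses of $p$ is active.*

**Proof.** The pulses are sent in $[t,t+(m-1)c_2]$, and $(m-1)c_2+\Delta=L$. The first claim now follows from Lemma 1(a).

The numbers of two steps that a process takes in $[t,t+L]$ differ by at most $L/c_1\le hw$. These steps therefore lie in at most $h+1$ windows. Since $m>2(h+1)$, some window contains three of the pulses. $\blacksquare$

We can now show that cancelling is safe.

**Lemma 3.** *If some process cancels in a run, then no process responds in that run.*

**Proof.** Suppose that $i$ cancels, and let $S$ and $g$ be the values of $S_i$ and $g_i$ in that step. We claim that no process outside $S$ ever becomes active.

Otherwise, let $q$ be the first to do so. Since $s\in S$, process $q$ is activated by three pulses from some process $p$. This $p$ became active earlier, so $p\in S$.

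We cannot have $q=i$. Indeed, $i$ is idle when it cancels, and by Lemma 1(b) it handles nothing from $p$ afterwards.

So $i$ used a report from $q$ that satisfies (1). Process $q$ was idle when it sent that report, so it is activated in the window of the report or in a later one. The three activating pulses are thus not counted in the reported $b_q(p)$. It follows that $p$ sends $q$ at least $b_q(p)+3\ge g(p)+2$ pulses. By Lemma 1(d), it sends $i$ at least $g(p)+1$ pulses. This contradicts Lemma 1(b), and the claim is proved.

Now suppose that some process $p$ responds. By the claim, $p\in S$. Since $p$ takes a step after its burst, all $m$ of its pulses to $i$ are sent. By Lemma 1(b), $i$ has handled them when it cancels. By Lemma 2, $i$ is then active, a contradiction. $\blacksquare$

It remains to bound the time. The main point is that a process which outlives the last pulse by one window sends a report that remains usable forever. If it crashes later, nobody has to wait for it.

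**Lemma 4.** *Under the assumptions of Theorem 3, every correct process issues a verdict by time*

$$t_0+\max\{(\varphi+1)L+mc_2,\ \ \varphi L+C\Delta+wc_2\}.$$

**Proof.** Assign to each active process other than $s$ a parent whose pulses activated it. If any process becomes active, this gives a tree rooted at $s$. By Lemma 2, a process at depth $r$ is active by time $t_0+rL$.

*Case 1: some correct process becomes active.* The first correct process on its path from the root has depth at most $\varphi$, and it completes its burst. By Lemmas 1(a) and 2, every correct process is active by time $t_0+(\varphi+1)L$. It responds at most $mc_2$ later.

*Case 2: no correct process becomes active.* Then $s$ is faulty. Let $A$ be the set of processes that become active, and let $k=|A|\le\varphi$. Fix a correct process $i$, and put

$$u=t_0+kL,\qquad t^*=t_0+\varphi L+C\Delta+wc_2 .$$

A member of $A$ is active by time $u-L$. It crashes during its burst, since otherwise it would activate $i$. So its last step, and every pulse that it sends, occurs by time $u-L+(m-1)c_2=u-\Delta$. If $A$ is empty, then $s$ takes its last step by time $t_0$. In both situations, every member of $A\cup\{s\}$ takes its last step by time $t_0+\varphi L-\Delta$. By Lemma 1(c), $A\cup\{s\}\subseteq S_i$ by time $t^*$.

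Now consider $q\notin A\cup\{s,i\}$, all of whose messages are reports. Take the last step of $q$ at or before time $u$, and let $j$ be the number of the first step of the following window. If $q$ takes step $j$, it does so in $(u,u+wc_2]$. There are two possibilities.

- *Process $q$ sends $i$ its report of step $j$.* By Lemma 1(a), $q$ handled all pulses ever sent to it by time $u$, and hence in earlier windows. By Lemma 1(d), this report and all later ones satisfy $b_q(p)\ge g_i(p)-1$ at all times, for every $p\notin\{i,q\}$. Process $i$ handles the report by time $u+wc_2+\Delta\le t^*$.
- *Process $q$ does not send that report.* Then $q$ takes its last step by time $u+wc_2$. It is a faulty process outside $A$, so $k\le\varphi-1$. By Lemma 1(c), $q\in S_i$ by time
$$t_0+(\varphi-1)L+wc_2+(C+1)\Delta+c_2 .$$
This is at most $t^*$, because $\Delta+c_2\le L$.

The conditions for cancelling therefore hold in the last step of $i$ at or before $t^*$, unless $i$ has already cancelled. $\blacksquare$

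**Proof of Theorem 3.** Every adopted value originates in the trigger. A process cancels only after timing out $s$, so by Lemma 1(b) it does so only if $s$ is faulty. Together with Lemmas 3 and 4, this gives the three requirements of Definition 2.

Since $C\ge1$, the bound in Lemma 4 is at most

$$t_0+(\varphi+C)d+\big((\varphi+2)m+C+w\big)c_2 .$$

The stated bound follows from $m\le5h$ and $wc_2\le CL/h+c_2\le Cd/h+6Cc_2$. $\square$

**Proof of Theorem 1, part 1.** Run $n$ copies of $B_h$ in parallel, bundling their messages. In copy $s$, process $s$ is triggered in step 0 with its input. A process that has all $n$ verdicts decides the value of the lowest-numbered copy whose verdict is $\mathsf{respond}$. Such a copy exists because some source is correct. All decisions, even those of faulty processes, equal the same input.

Take $h=\lceil1/\varepsilon\rceil\le2/\varepsilon$. The last two terms in Theorem 3 then add up to at most

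$$\big(C+10(\varphi+2)+7C\big)\varepsilon d\le28\varepsilon(\varphi+C)d. \qquad\square$$

When $C$ is much larger than $f$, a better choice is $h=\lceil\sqrt{Cd/(fc_2)}\,\rceil$. It gives running time

$$(f+C)d+O\big(\sqrt{fd\cdot Cc_2}+(f+C)c_2\big).$$

This is $Cd+(1+o(1))fd$ whenever $(f+C)c_2=o(fd)$. Terms of order $(f+C)c_2$ are also neglected in the estimate $2fd+Cd$ of [4].

## 5 Agreement Requires $f$ Messages and a Timeout

In this section and the next we fix an agreement protocol with finite running time $T$. We may assume that every process sends a message to every other process in every step, since dummy messages can be added and ignored.

### 5.1 Schedules

A *schedule* specifies the inputs, the last steps of the crashing processes, and the recipients of their last messages. For each message sent in a step numbered $j$, it also specifies a step number greater than $j$ at which the receiver reads the message, if it is still running. By induction on step numbers, a schedule determines all local states.

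A *timing* assigns times to nodes, with step 0 at time 0 and all gaps in $[c_1,c_2]$. A schedule and a timing form a run if every message has a delay in $(0,d]$. We order simultaneous steps by process name. Decisions depend only on the schedule. The *slow* timing places every step $j$ at time $jc_2$, and the *fast* timing places it at time $jc_1$.

We work in $\gamma^{\mathsf{crash}}$ with $f\ge2$ and $C\ge2$. The bound to be proved is $T\ge(f+C)(d-2c_2)$, so we may assume that $\ell=\lfloor d/c_2\rfloor\ge2$. A schedule is *regular* if each message sent in step $j$ is read in step $j+\ell$. A regular schedule with at most $f$ crashes forms a run under the slow timing.

### 5.2 Each Crash Buys a Message Delay

**Lemma 5.** *For each $r=0,\dots,f-1$ there are a node $(p,k)$ with $k\ge r\ell$ and two regular schedules $\sigma_0,\sigma_1$ with different decisions, such that:*

1. *the same $r$ processes crash in both, all before step $k$, and $p$ is not one of them;*
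2. *the schedules differ only in the input of $p$ (if $r=0$, in which case $k=0$), or only in whether one crashing process sends the message due at $(p,k)$ (if $r>0$).*

**Proof.** For $r=0$, consider regular schedules without crashes, and change the inputs one at a time from all 0 to all 1. Some change alters the decision.

Suppose that the claim holds for some $r<f-1$. For $j\ge k$ and a set $Q$ of processes other than $p$, let $\sigma_v(j,Q)$ be obtained from $\sigma_v$ by crashing $p$ in step $j$, with recipients $Q$.

The processes other than $p$ have the same states in $\sigma_0(k,\emptyset)$ and $\sigma_1(k,\emptyset)$, so these schedules have the same decision. For large $j$, the decision of $\sigma_v(j,\emptyset)$ is that of $\sigma_v$. Hence, for some $v$ and some $j\ge k$, the decisions of $\sigma_v(j,\emptyset)$ and $\sigma_v(j+1,\emptyset)$ differ.

When $Q$ contains all processes other than $p$, the same messages are sent in $\sigma_v(j,Q)$ and $\sigma_v(j+1,\emptyset)$. Adding recipients one at a time, we find $Q$ and $q$ such that $\sigma_v(j,Q)$ and $\sigma_v(j,Q\cup\{q\})$ have different decisions. Process $q$ must read the added message, so it is not among the processes that crashed earlier. These two schedules and the node $(q,j+\ell)$ satisfy the claim for $r+1$. $\blacksquare$

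### 5.3 The Last Crash Buys a Timeout

**Lemma 6.** *Suppose that two runs have the same inputs, the same sequence of step labels and the same crashes, including the recipients of last messages. Suppose also that, for some time $t_1$:*

- *at most $f-1$ processes crash, all before time $t_1$;*
- *the runs coincide before time $t_1$;*
- *every gap that starts at or after time $t_1$ has length $c_1$.*

*If the two decisions differ, then $T\ge t_1+c_2+C(d-c_2)$.*

**Proof.** Let $R$ be the set of all runs that have these inputs, labels and crashes, and that coincide with the given runs before $t_1$. Consider finite prefixes of runs in $R$ that contain all steps before $t_1$. Call such a prefix *bivalent* if it has extensions in $R$ with different decisions.

The shortest prefix is bivalent, while no prefix that reaches beyond time $T$ is. Let $\pi$ be a longest bivalent prefix. The next step is a node $(q,k)$ at some time $u\ge t_1$, and $q$ is correct. Two choices of the messages read at $(q,k)$ give prefixes $\pi_0$ and $\pi_1$ that force different decisions in $R$.

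Extend $\pi_v$ to a run $r_v$ as follows. Each further step reads all available messages, except that messages sent by $q$ from step $k$ onward are not read at any time up to and including $u+d$. This obeys the delivery rule, so $r_v\in R$.

Define a third run $r^*$. It follows $\pi_0$, except that $q$ crashes in step $k$ and sends nothing in that step. Each later step reads all available messages. At most $f$ processes crash in $r^*$.

Through time $u+d$, the processes other than $q$ have the same states in $r_0$, $r_1$ and $r^*$. Let $z$ be correct in $r^*$. It decides differently in $r_0$ and $r_1$, so in $r^*$ it decides after time $u+d$.

Now stretch $r^*$ by moving each step at a time $t>u+c_2$ to the time $u+c_2+C(t-u-c_2)$. An affected gap starts after $u$, so it had length $c_1$, and its new length is in $[c_1,c_2]$. Every moved step reads all available messages, so the delivery rule still holds. In the stretched run, $z$ decides after time $u+c_2+C(d-c_2)$. $\blacksquare$

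### 5.4 One More Message Delay

Lemma 5 provides a node $(p,k)$ that is reached at about time $(f-1)d$ or later, and Lemma 6 adds about $Cd$. To gain another $d$, we use the fact that $p$ may be lagging behind the other processes. They must then wait a full timeout after the last message that $p$ sent before step $k$ has *arrived*.

**Proof of Theorem 1, part 2.** Take $\sigma_0$, $\sigma_1$ and $(p,k)$ from Lemma 5 with $r=f-1$. Then $k\ge(f-1)\ell\ge\ell$. Put

$$X=k+\ell+\lceil C(\ell-1)\rceil,\qquad t_1=(k+\ell-1)c_2 .$$

For $k+\ell\le x<X$ and a set $Q$ of processes other than $p$, define $\sigma_v[x,Q]$ by postponing messages in $\sigma_v$. A message sent at $(p,j)$ with $j\ge k$ is read in step $\max\{j+\ell,x+1\}$ by members of $Q$, and in step $\max\{j+\ell,x\}$ by the other processes. Thus $\sigma_v[k+\ell,\emptyset]=\sigma_v$. Taking the full set $Q$ at $x$ gives the same schedule as taking the empty set at $x+1$.

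We first show that each $\sigma_v[x,Q]$ forms a run in which $p$ is correct. Let

$$a=t_1-xc_1,\qquad a'=\max\{a,\ k(c_2-c_1)\}.$$

Place step $j$ of $p$ at time $\tau'(j)$ and step $j$ of every other process at time $\tau(j)$, where

$$\tau(j)=\min\{jc_2,\ a+jc_1\},\qquad \tau'(j)=\min\{jc_2,\ a'+jc_1\}.$$

Since $x-k-\ell<C(\ell-1)$, we have

$$a>k(c_2-c_1)-\ell c_1\ge0,$$

where the second inequality uses $k\ge\ell$ and $C\ge2$. Hence $\tau(0)=\tau'(0)=0$ and $0\le a'-a<\ell c_1$. All gaps lie in $[c_1,c_2]$.

Consider a message that is read $\ell$ steps after it is sent. Its delay lies between the two numbers $\ell c_2$ and $\ell c_1+\delta$, for some $\delta\in\{0,\,a'-a,\,a-a'\}$. Both numbers are in $(0,d]$, because $2\ell c_1\le\ell c_2\le d$.

A postponed message is read later than it would otherwise be, so its delay is also positive. It is sent no earlier than $\tau'(k)=kc_2$, and it is read no later than $\tau(x+1)\le t_1+c_1\le kc_2+d$. So we have a run.

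This timing depends only on $x$, and it satisfies $\tau(x)=t_1$. We have $\tau(j)=a+jc_1$ for all $j\ge x$. Also, either $\tau'=\tau$, or $\tau'(j)=a'+jc_1$ for all $j\ge k$. Hence every gap that starts at or after $t_1$ has length $c_1$. The $f-1$ crashes occur before step $k$, and thus before time $t_1$.

*Case 1: some pair $\sigma_v[x,Q]$ and $\sigma_v[x,Q\cup\{q\}]$ have different decisions.* The corresponding runs coincide before the node $(q,x)$, which is at time $t_1$. By Lemma 6,

$$T\ge t_1+c_2+C(d-c_2)\ge f\ell c_2+C(d-c_2).$$

*Case 2: there is no such pair.* Let $\sigma_v^*$ be $\sigma_v[X-1,Q]$ with the full set $Q$. It has the same decision as $\sigma_v$, so the decisions of $\sigma_0^*$ and $\sigma_1^*$ differ.

In these two schedules, nothing that $p$ sends from step $k$ onward is read before step $X$. So, through step $X-1$, the other processes have the same states in $\sigma_0^*$, in $\sigma_1^*$, and in the regular schedule $\sigma_0(k,\emptyset)$, where $p$ crashes silently in step $k$. The last schedule has $f$ crashes, and its correct processes cannot decide before step $X$. Its slow timing gives

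$$T\ge Xc_2\ge f\ell c_2+C(\ell-1)c_2 .$$

Since $\ell c_2>d-c_2$, both cases give $T\ge(f+C)(d-2c_2)=(1-2\varepsilon^2)(f+C)d$. $\square$

## 6 Late Messages Require a Timeout per Failure

The burst protocol relies on the fact that a process which has been timed out never speaks again. In $\gamma^{\mathsf{late}}$ this fails, and the decision can be kept open through $f$ timeouts in succession.

The proof delays one process at a time. It chooses the faulty processes only afterwards, as those whose delays turned out to be long. No process crashes in this section. Put $D=\lfloor d/c_1\rfloor$.

**Definition 4 (Hold).** A *hold* $(p,k,x,Q)$, with $k<x$ and $p\notin Q$, applies to the messages that $p$ sends in steps $k,\dots,x-1$. Members of $Q$ read these messages in step $x+1$, and the other processes read them in step $x$. The hold is *long* if $x-k\ge D$, and *short* otherwise.

A *chain* is a schedule given by the inputs and a sequence of holds

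$$(p_1,k_0,k_1,Q_1),\ \dots,\ (p_r,k_{r-1},k_r,Q_r),\qquad 0=k_0<k_1<\dots<k_r .$$

Every other message, if sent in step $j$, is read in step $j+1$. We write $F(\sigma)$ for the set of processes that own a long hold in the chain $\sigma$.

A message in a short hold is read at most $D$ steps after it is sent. So if $\sigma$ has at most $f$ long holds, its fast timing is a run of $\gamma^{\mathsf{late}}$ with faulty set $F(\sigma)$. The decision of $\sigma$ is the decision of this run.

**Definition 5 (Pivot).** A *pivot* at $(p,k)$ is a pair of chains with different decisions, each having at most $f$ long holds, such that one of the following is true:

- $k=0$, there are no holds, and the chains differ only in the input of $p$; or
- $k=k_r>0$, and the chains differ only in whether $p$ belongs to the last set $Q_r$.

The two chains of a pivot have the same set $F$, and all states after steps numbered below $k$ are the same in both. Consequently,

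$$\text{no process outside }F\text{ decides before step }k. \tag{2}$$

**Lemma 7.** *If there is a pivot at $(p,k)$ with fewer than $f$ long holds, then there is a pivot at some $(q,x)$ with $x>k$.*

**Proof.** Let $\sigma_0,\sigma_1$ be the given pivot, with faulty set $F$. Let $\sigma_v\langle x,Q\rangle$ be $\sigma_v$ with the hold $(p,k,x,Q)$ appended. It has at most $f$ long holds. Since $|F\cup\{p\}|\le f<n$, we can fix a process $z\notin F\cup\{p\}$. It is correct in all of these chains, so their decisions are the decisions of $z$.

The chain $\sigma_v\langle k+1,\emptyset\rangle$ delivers messages exactly as $\sigma_v$ does. So at $x=k+1$ the decisions of $\sigma_0\langle x,\emptyset\rangle$ and $\sigma_1\langle x,\emptyset\rangle$ differ.

For every $x$, the processes other than $p$ have the same states in these two chains through step $x-1$. If $(x-1)c_1>T$, then $z$ has decided by that step, and the two decisions are equal.

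Hence, for some $v$ and some $x>k$, the decisions of $\sigma_v\langle x,\emptyset\rangle$ and $\sigma_v\langle x+1,\emptyset\rangle$ differ. The second chain delivers messages exactly as $\sigma_v\langle x,Q\rangle$ does when $Q$ contains all processes other than $p$. Enlarging $Q$ one process at a time, we find chains $\sigma_v\langle x,Q\rangle$ and $\sigma_v\langle x,Q\cup\{q\}\rangle$ with different decisions. They form a pivot at $(q,x)$. $\blacksquare$

**Proof of Theorem 2.** Changing the inputs one at a time, in chains without holds, gives a pivot with $k=0$. By (2) and the fast timing, every pivot satisfies $kc_1\le T$. So Lemma 7 can be applied only finitely often, and we reach a pivot at some $(p,k)$ with exactly $f$ long holds. Let $\sigma$ be one of its chains.

Give all processes the following common timing. The gap from step $j$ to step $j+1$ has length $c_2$ if $k_{i-1}<j<k_i$ for some long hold $(p_i,k_{i-1},k_i,Q_i)$. Every other gap has length $c_1$.

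We check that this is a run of $\gamma^{\mathsf{late}}$ with faulty set $F(\sigma)$.

- A message outside all holds crosses one gap, so its delay is at most $c_2\le d$.
- A message in a short hold $(p_i,k_{i-1},k_i,Q_i)$ crosses only gaps with $k_{i-1}\le j\le k_i$. There are at most $D$ of these, and each has length $c_1$. Its delay is therefore at most $d$.
- A message in a long hold has a faulty sender.

Each long hold contributes at least $D-1$ gaps of length $c_2$ before step $k$. By (2),

$$T\ge f(D-1)c_2\ge f(Cd-2c_2). \qquad\square$$

## 7 Conclusions

Without a global clock, the cost of coordination depends on whether silence is final. Under crash failures, the costs of failures and of timing uncertainty add, and agreement takes time $(f+C)d$ in the limit of short steps. When faulty processes can be late, the two costs multiply.

The upper bound comes from having processes decline to act on information that they hold. A process that has seen a single pulse knows that the trigger occurred. By ignoring stale pulses, it allows the others to learn quickly that it will never respond.

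Some questions remain. For $f=1$ or $C<2$, our upper bound is asymptotically within $d$ of the lower bound of [4], but we have not determined the exact value. For Byzantine failures, the coefficient of $fCd$ for large $f$ and $C$ lies between 1 and 2. We also do not know whether bursts improve the known bounds for omission failures.
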